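\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\win}{\operatorname{win}}
\newcommand{\eps}{\varepsilon}

\title{On Finding Balanced Pairs in Finite Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a uniformly random linear extension of an $n$-element poset $P$. A pair of elements is $\delta$-balanced if each of its two orders has probability at least $\delta$. By the recently proved $1/3$--$2/3$ theorem, a $1/3$-balanced pair exists unless $P$ is a chain. The known efficient methods for finding such a pair, or for estimating expected ranks, are randomized. We remove the randomness at quasi-polynomial cost, with no restriction on $P$. First, we show that polylogarithmic independence preserves the pair marginals of any process built from Gaussian increments and comparators. Second, we deterministically compute every expected rank within a factor $1\pm\eps$ in time $\exp((\eps^{-1}\log n)^{O(1)})$. Third, we deterministically find a $1/3$-balanced pair in time $\exp((\log n)^{O(1)})$. A localized form of Haqi's ideal inequality shows where the algorithm should look for this pair.
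\end{abstract}

\section{Introduction}\label{sec:intro}

Let $P$ be a poset with $n\ge2$ elements, and let $f:P\to\{1,\ldots,n\}$ be uniform among its $e(P)$ linear extensions. The expected rank of $x$ is $h_P(x)=\E[f(x)]$. For distinct $x,y$, write $x\prec y$ for the event $f(x)<f(y)$, and put
\[
 \delta_P(x,y)=\min\{\PP(x\prec y),\PP(y\prec x)\},
 \qquad \delta(P)=\max_{x\ne y}\delta_P(x,y).
\]
The pair $x,y$ is \emph{$\delta$-balanced} if $\delta_P(x,y)\ge\delta$. The $1/3$--$2/3$ conjecture has now been settled in the following strong form.

\begin{theorem}[{Aguilera \cite[Theorem~1]{Aguilera}}]\label{thm:third}
Suppose that $P$ is not a chain. If $P$ is an ordinal sum of singletons and three-element posets with exactly one comparable pair, then $\delta(P)=1/3$. Otherwise $\delta(P)>1/3+10^{-8}$.
\end{theorem}

The conjecture came from sorting. By repeatedly comparing a $1/3$-balanced pair, one identifies an unknown linear extension with at most $\log_{3/2}e(P)$ comparisons. To follow this strategy, however, one must find the pair. Random sampling does this efficiently, whereas computing $\PP(x\prec y)$ exactly is $\#\mathrm P$-hard \cite{BW}.

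\begin{question}[Balanced-pair question]\label{q:pair}
Can a $\delta$-balanced pair be found efficiently without randomness, for $\delta=1/3$ or even for some fixed $\delta>0$?
\end{question}

Since the work of Kahn and Saks \cite{KS}, general existence proofs have located balanced pairs through the expected ranks. These too are $\#\mathrm P$-hard to compute \cite{BW}.

\begin{question}[Expected-rank question]\label{q:rank}
Can all the expected ranks be approximated efficiently without randomness?
\end{question}

We answer both questions positively, with quasi-polynomial running time and with the optimal constant $1/3$. We do not obtain polynomial time, and that problem remains open.

\subsection{Main results and proof ideas}

Theorem~\ref{thm:fool} is the probabilistic core. A \emph{comparator} replaces two coordinates of a vector by their minimum and maximum. Consider a process which interleaves comparators with independent Gaussian increments of total variance one. We show that the joint law of any two output coordinates hardly changes if the increments are only $k$-wise independent, with $k$ polylogarithmic in the size of the process. There is no restriction on its depth.

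Comparators are contractions, so two runs on highly correlated inputs stay close. A $k$-wise independent input $Y$ need not admit such a coupling with a true Gaussian input. We use a substitute: smooth each observable of the true run slightly, truncate it to low degree, and evaluate the resulting polynomial at $Y$. This operation preserves linear identities and expectations. Up to a tiny error it also preserves nonnegativity, because the truncation of a smoothed nonnegative function is close to a square. Contraction has a proof that uses few inequalities, each linear in the observables of the true run. That proof therefore applies to the substitute.

Theorem~\ref{thm:ranks} computes numbers $\widehat h(x)$ such that
\[
 (1-\eps)h_P(x)\le\widehat h(x)\le(1+\eps)h_P(x)\qquad(x\in P)
\]
in deterministic time
\begin{equation}\label{eq:time}
 \exp\bigl((\eps^{-1}\log n)^{O(1)}\bigr).
\end{equation}
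We sample the order polytope by a process of the kind just described, and then enumerate a small $k$-wise independent sample space.

Theorem~\ref{thm:pair} finds, in the same time, a pair with
\[
 \delta_P(x,y)\ge\min\{\delta(P),1/e\}-\eps .
\]
With Theorem~\ref{thm:third}, this yields a $1/3$-balanced pair (Corollary~\ref{cor:third}). The difficulty is that our estimates have multiplicative accuracy, so they cannot separate two nearby elements in the middle of $P$. We therefore sweep upward through $P$, maintaining the law of the prefix of a random extension and applying the estimates to what remains. The ideal inequality shows that this law stays concentrated on quasi-polynomially many ideals until the sweep reaches a nearly $1/e$-balanced pair which the estimates can separate. If it meets no such pair, it reaches the top and has estimated every comparison probability.

\subsection{Proof organization}

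Section~\ref{sec:fool} proves the bounded-independence theorem. Section~\ref{sec:ranks} constructs the sampler and approximates the expected ranks. Section~\ref{sec:pair} gives the balanced-pair algorithm. The approximation by squares is proved in Appendix~\ref{app:square}.

\section{Related work}\label{sec:related}

Kahn and Saks \cite{KS} proved $\delta(P)\ge3/11$ for all posets other than chains, and Brightwell, Felsner, and Trotter \cite{BFT} raised the constant to $(5-\sqrt5)/10$. Aires and Kahn \cite{AK} studied gaps and windows, and Haqi \cite{Haqi} proved a weighted form of Kahn's ideal conjecture. Aires, Chan, Pak, and Panova \cite{ACPP} used Haqi's inequality to pass the bound of \cite{BFT}, and Aires \cite{Aires} proved that $\delta(P)\to1/2$ as the width grows. Theorem~\ref{thm:third} is computer-assisted and builds on work of Bai and Chan and of Heilman, described in \cite{Aguilera}. We use it only in Corollary~\ref{cor:third}.

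Section~\ref{sec:pair} borrows two ideas from this literature. The use of convexity to show that elements with close expected ranks are balanced goes back to Kahn and Linial \cite{KL} and Karzanov and Khachiyan \cite{KK}. The use of Haqi's inequality to produce such elements comes from \cite{ACPP,Aguilera}.

Randomized polynomial-time algorithms for both questions follow from volume estimation \cite{DFK} or from Markov chains on linear extensions \cite{KK,BD,Wang}. Exact counting gives deterministic algorithms that take exponential time; see Oka \cite{Oka}. We know of no published deterministic quasi-polynomial algorithm for either question on general posets. Kahn and Kim \cite{KahnKim} and Cardinal et al.\ \cite{CFJJM} sort deterministically in polynomial time with $O(\log e(P))$ comparisons. They measure progress by graph entropy, and so avoid Question~\ref{q:pair}. For general convex bodies given by an oracle, efficient deterministic volume approximation is impossible \cite{BF}.

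Polylogarithmic independence is known to fool circuits of bounded depth \cite{Braverman}. Approximating nonnegative functions by low-degree certificates of positivity is central to the work of Chan, Lee, Raghavendra, and Steurer \cite{CLRS,LRS} on extended formulations. We need a version whose degree is polylogarithmic in the inverse error. The last step of its proof is a conformal-mapping argument of the kind used by Eskenazis and Ivanisvili \cite{EI}.

\section{Preliminaries and notation}\label{sec:prelim}

The letters $c,C$ denote positive absolute constants, and $0<\eps<1/2$. We write $\Max Q$ and $\Min Q$ for the maximal and minimal elements of a poset $Q$, and $\Phi$ for the standard normal distribution function. Standard functions are evaluated to polynomially many bits, and we suppress this rounding.

Let $F$ be uniform in the \emph{order polytope}, the set of order-preserving maps $P\to[0,1]$. This polytope has volume $e(P)/n!$. The ranks of the coordinates of $F$ form a uniform linear extension $f$. The sorted coordinates are uniform order statistics and are independent of $f$ \cite{Stanley86}. Hence
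\begin{equation}\label{eq:Ff}
 (n+1)\E[F(x)\mid f]=f(x).
\end{equation}
Every nonzero linear functional $\xi$ of $F$ has a log-concave density. We use the standard consequences \cite[Section~5]{LV}
\begin{equation}\label{eq:lc}
 \PP(\xi\ge\E\xi)\ge\frac1e,\qquad
 \text{density of }\xi\le\frac1{\E|\xi-\E\xi|},\qquad
 \E\exp\Bigl(\frac{c|\xi|}{\E|\xi|}\Bigr)\le2 .
\end{equation}
The sequence $\PP(f(x)=j)$ is also log-concave \cite{Stanley81}. Tails of log-concave densities and sequences are log-concave.

Put $f^-(x)=\max_{y<x}f(y)$ and $f^+(x)=\min_{y>x}f(y)$, with the values $0$ and $n+1$ for empty sets. Define
\[
 \win(x)=\E[f^+(x)-f^-(x)],\qquad d_P(x,y)=\E|f(x)-f(y)|.
\]
For $y\ne x$ and every antichain $A$, Aires and Kahn \cite[Section~3 and Theorem~2.9]{AK} show that
\begin{gather}
 \E[f^+(x)-f(x)]=\E[f(x)-f^-(x)]=\tfrac12\win(x)\le2d_P(x,y),\label{eq:win}\\
 \sum_{x\in A}\win(x)\ge|A|^2.\label{eq:antichain}
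\end{gather}

Norms of functions on $\R^N$ refer to a standard Gaussian vector $G$. For $0<\rho<1$, put
\[
 \eta=1-\rho^2,\qquad U_\rho\varphi(y)=\E\varphi(\rho y+\sqrt\eta\,G).
\]
The operator $U_\rho$ multiplies the degree-$j$ Hermite component $\varphi_{=j}$ by $\rho^j$; see \cite[Chapter~11]{OD}. Let $\Pi_\Delta$ be the orthogonal projection onto polynomials of degree at most $\Delta$. A random vector is a \emph{$k$-wise independent Gaussian} if every set of at most $k$ of its coordinates consists of independent standard Gaussians.

\section{The bounded-independence theorem}\label{sec:fool}

\begin{definition}[Comparison process]
Let $V$ be a set of size $n\ge2$. For distinct $x,y\in V$, the \emph{comparator} $c_{xy}$ acts on $v\in\R^V$ by replacing $(v_x,v_y)$ with $(\min\{v_x,v_y\},\max\{v_x,v_y\})$. A \emph{comparison process} has input $g=(g_1,\ldots,g_T)\in(\R^V)^T$. It starts at $X^0=0$ and performs a fixed sequence of $M$ operations. Of these, $T$ are the additions of $T^{-1/2}g_1,\ldots,T^{-1/2}g_T$, in this order, and the rest are comparators. We write $X^s(g)$ for the state after $s$ operations and $X=X^M$ for the output.
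\end{definition}

\begin{theorem}\label{thm:fool}
There is $k=(\eps^{-1}\log(nM))^{O(1)}$ with the following property. For every comparison process with $M$ operations, every $k$-wise independent Gaussian input $Y$, and all $x_1,x_2\in V$, the vectors
\[
 (X_{x_1},X_{x_2})(G)\qquad\text{and}\qquad(X_{x_1},X_{x_2})(Y)
\]
have a coupling in which their sup-distance exceeds $\eps$ with probability at most $\eps$.
\end{theorem}

\subsection{Transferring linear inequalities}

We use the following fact, proved in Appendix~\ref{app:square}.

\begin{proposition}[Approximation by a square]\label{prop:square}
Let $0<\zeta,\eta\le1/4$ and $\rho=\sqrt{1-\eta}$. There is $\Delta_0=(\eta^{-1}\log(1/\zeta))^{O(1)}$ such that, for every $\Delta\ge\Delta_0$, every $N$, and every nonnegative $\varphi\in L^4$ on $\R^N$, there are real polynomials $q,r$ with
\[
 \Pi_\Delta U_\rho\varphi=q^2+r,\qquad \deg r\le\Delta,\qquad\|r\|_2\le\zeta\|\varphi\|_4 .
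\]
\end{proposition}

Let $C_0$ be a large constant, and set
\[
 \ell=C_0\log\frac{nM}\eps,\qquad \Lambda=\frac\ell\eps,\qquad \eta=\Lambda^{-2},\qquad
 \kappa=e^{-\Lambda\ell},\qquad\theta=\frac{\eps\kappa}{8M}.
\]
Put $\zeta=e^{-C_1\Lambda^2}$ for a further large constant $C_1$. Choose $\Delta=\Lambda^{O(1)}$ so that Proposition~\ref{prop:square} applies and $\rho^\Delta\le\zeta$, and let $k=2\Delta+1$. For a function $\varphi$ of the input, define the random variable
\[
 \widetilde\varphi=(\Pi_\Delta U_\rho\varphi)(Y).
\]
This operation is linear and fixes constants. By $k$-wise independence,
\begin{equation}\label{eq:tilde}
 \E\widetilde\varphi=\E\varphi(G),\qquad \E\widetilde\varphi^{\,2}\le\|\varphi\|_2^2,\qquad
 \PP(\widetilde\varphi<-\theta)\le\frac{\zeta^2\|\varphi\|_4^2}{\theta^2}\quad\text{if }\varphi\ge0 .
\end{equation}

Fix a closed set $E\subseteq\R^2$. For $\lambda=\pm\Lambda$, consider the functions
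\[
 a_x^s=e^{\lambda X_x^s},\qquad \chi_x^s=\mathbf 1_{\{|X_x^s|>\ell\}},\qquad
 \psi=\mathbf 1_{\{(X_{x_1},X_{x_2})\in E\}} .
\]
Let $\mathcal F$ consist of the following nonnegative functions, for both signs of $\lambda$:
\begin{itemize}
\item[(i)] $a_x^s-\kappa+\kappa\chi_x^s$, for all $s,x$;
\item[(ii)] $a_x^s-\min\{a_x^s,a_y^s\}$, for all $s,x,y$;
\item[(iii)] $1-\psi$;
\item[(iv)] $e^{-\ell/2}\sum_{i=1}^2\sum_{\lambda=\pm\Lambda}e^{\lambda(X_{x_i}-z_i)}-\psi$, for each point $z$ of the grid $(\eps/4)\mathbb Z^2\cap[-\ell-2,\ell+2]^2$ at sup-distance at least $\eps/2$ from $E$.
\end{itemize}
Put $m(y)=\exp(\lambda\rho T^{-1/2}y+1/(2T))$. Since $\lambda^2\eta=1$, this is $U_\rho$ applied to $y\mapsto\exp(\lambda T^{-1/2}y)$.

\begin{lemma}\label{lem:good}
With probability at least $1-\eps^2/16$, all the following hold:
\begin{itemize}
\item[(a)] $\widetilde\varphi\ge-\theta$ for every $\varphi\in\mathcal F$;
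\item[(b)] $\widetilde\chi_x^{\,s}\le1/4$ for all $s,x$;
\item[(c)] $|\widetilde a_x^{\,s+1}-m(Y_{t,x})\widetilde a_x^{\,s}|\le\theta$ for all $x$ and both signs of $\lambda$, whenever operation $s+1$ is the $t$th addition.
\end{itemize}
\end{lemma}

\begin{proof}
Comparators only permute coordinates, and each increment of $G$ is independent of the past. Thus $X^s(G)$ is a rearrangement of $n$ independent centered Gaussians of variance at most one. It follows that $\|\chi_x^s\|_2^2\le2ne^{-\ell^2/2}$, so \eqref{eq:tilde} shows that (b) fails with probability at most $\eps^2/32$. It also follows that the $a_x^s$ and all members of $\mathcal F$ have $L^4$ norm $e^{O(\Lambda^2)}$.

In (c), the function $a_x^s$ does not depend on $g_t$, so $U_\rho a_x^{s+1}=m(g_{t,x})U_\rho a_x^s$. Therefore
\[
 \bigl\|\Pi_\Delta U_\rho a_x^{s+1}-m(g_{t,x})\Pi_\Delta U_\rho a_x^s\bigr\|_2
 \le\rho^\Delta\bigl(\|a_x^{s+1}\|_2+\|m\|_2\|a_x^s\|_2\bigr)\le2\zeta\|a_x^{s+1}\|_2 .
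\]
The square of the function on the left is a sum of terms involving at most $2\Delta+1$ coordinates each. It has the same mean under $Y$ as under $G$.

Both $1/\theta$ and the number of conditions in (a) and (c) are $e^{O(\Lambda^2)}$. For large $C_1$, \eqref{eq:tilde} and Markov's inequality bound their total failure probability by $\eps^2/32$.
\end{proof}

\subsection{An exponential potential}

\begin{lemma}\label{lem:potential}
On the event of Lemma~\ref{lem:good}, for every $x$ and both signs of $\lambda$,
\begin{equation}\label{eq:potential}
 \kappa/2\le\widetilde a_x^{\,M}\le4n\,e^{\lambda\rho X_x(Y)} .
\end{equation}
\end{lemma}

\begin{proof}
Define
\[
 b_x^s=e^{-\lambda\rho X_x^s(Y)},\qquad \Psi^s=\sum_{x\in V}\widetilde a_x^{\,s}b_x^s .
\]
Then $\Psi^0=n$. By (b) and by (a) for the functions (i), we have $\widetilde a_x^{\,s}\ge\kappa/2$. In particular,
\begin{equation}\label{eq:bsum}
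 \theta\sum_xb_x^s\le\frac{2\theta}\kappa\Psi^s\le\frac{\Psi^s}{2M}.
\end{equation}

Suppose that operation $s+1$ is the $t$th addition. Then $m(Y_{t,x})b_x^{s+1}=e^{1/(2T)}b_x^s$, so (c) gives
\[
 \Psi^{s+1}\le e^{1/(2T)}\Psi^s+\theta\sum_xb_x^{s+1}.
\]

Suppose instead that it is the comparator $c_{xy}$. Put $u=x$ if $\lambda>0$, and $u=y$ otherwise. As functions of the input,
\[
 a_u^{s+1}=\min\{a_x^s,a_y^s\},\qquad a_x^{s+1}+a_y^{s+1}=a_x^s+a_y^s .
\]
Let $\beta_-\le\beta_+$ be the numbers $b_x^s,b_y^s$ in increasing order, and choose $v\in\{x,y\}$ with $b_v^s=\beta_+$. After the comparator, $u$ carries $\beta_+$ and the other coordinate carries $\beta_-$. By linearity and by (a) for the functions (ii),
\[
 \Psi^{s+1}-\Psi^s=(\beta_+-\beta_-)\bigl(\widetilde a_u^{\,s+1}-\widetilde a_v^{\,s}\bigr)\le\theta\, b_u^{s+1}.
\]

Combining the two cases with \eqref{eq:bsum} gives
\[
 \Psi^M\le ne^{1/2}\Bigl(1-\frac1{2M}\Bigr)^{-M}\le4n .
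\]
Every term of $\Psi^M$ is positive, so \eqref{eq:potential} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fool}]
Put $\xi=(X_{x_1},X_{x_2})(Y)$, and first work on the event of Lemma~\ref{lem:good}. Using both signs in \eqref{eq:potential} gives $\|\rho\xi\|_\infty\le\ell+1$. Hence $\|\xi-\rho\xi\|_\infty\le\eps/8$, and some point $z$ of the grid in (iv) lies within $\eps/8$ of $\rho\xi$.

Let $E^\eps$ be the closed $\eps$-neighborhood of $E$. If $\xi\notin E^\eps$, then $z$ is at distance at least $\eps/2$ from $E$. The function (iv) for this $z$, together with \eqref{eq:potential}, gives
\[
 \widetilde\psi\le16n\,e^{-\ell/2}e^{\ell/8}+\theta\le\eps/4 .
\]
If $\xi\in E^\eps$, the function (iii) gives $\widetilde\psi\le1+\theta$.

Since $\E\widetilde\psi^{\,2}\le1$, the exceptional event of Lemma~\ref{lem:good} contributes at most $\eps/4$ to $\E\widetilde\psi$. Therefore
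\[
 \PP\bigl((X_{x_1},X_{x_2})(G)\in E\bigr)=\E\widetilde\psi\le\PP(\xi\in E^\eps)+\eps .
\]
By Strassen's theorem \cite{Strassen}, this inequality for all closed $E$ is equivalent to the existence of the required coupling.
\end{proof}

\section{Expected-rank approximation}\label{sec:ranks}

\begin{theorem}\label{thm:ranks}
Given $P$ and $\eps$, a deterministic algorithm computes the following in time \eqref{eq:time}.
\begin{itemize}
\item[(a)] A list of positive vectors indexed by $P$, whose uniformly random member $\widehat F$ has this property: for all $x,y\in P$, the pairs $(\log\widehat F(x),\log\widehat F(y))$ and $(\log F(x),\log F(y))$ have a coupling in which their sup-distance exceeds $\eps$ with probability at most $\eps$.
\item[(b)] Every expected rank $h_P(x)$, within a factor $1\pm\eps$.
\item[(c)] Every first-place probability $e(P-x)/e(P)$, $x\in\Min P$, within a factor $1\pm\eps$.
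\end{itemize}
\end{theorem}

\subsection{A sampler made of comparators}

Define a map $S:\R^P\to\R^P$ as follows. Visit the elements in the order of a fixed linear extension, and on visiting $x$ apply $c_{xy}$ for every $y>x$.

After this visit, $v_x\le v_y$ for all $y>x$. Later comparators preserve these inequalities. Indeed, they do not involve $x$, and they lower the value of an element above $x$ only by exchanging it with the value of another element above $x$. Thus $S(v)$ is order-preserving. The map $S$ fixes order-preserving vectors and is $1$-Lipschitz in the sup norm.

Our comparison process is
\[
 X_{(0)}=0,\qquad X_{(t)}=S\bigl(X_{(t-1)}+T^{-1/2}g_t\bigr),\qquad X(g)=X_{(T)} .
\]
It has at most $n^2T$ operations. Put $Z(x)=\Phi^{-1}(F(x))$.

\begin{lemma}\label{lem:sampler}
For $T\ge2$, there is a coupling with $\E\|X(G)-Z\|_\infty\le Cn^5T^{-1/2}\log T$.
\end{lemma}

\begin{proof}
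Put $\sigma=T^{-1/2}$. Let $n$ walkers start at zero and take independent $N(0,\sigma^2)$ steps, moving linearly between integer times. An \emph{assignment} gives one walker to each element of $P$ so that the positions are order-preserving. Choose a uniform assignment at time one. Afterwards the walkers almost surely cross one pair at a time. At a crossing, the two elements exchange walkers if and only if they are comparable.

This rule is a bijection from the assignments just before the crossing to those just after it. Conditional on all the walks, the assignment therefore stays uniform. If $Z_t(x)$ is the position of the walker held by $x$ at time $t$, then $Z_T$ has the law of $Z$.

Let $\sigma G_{t,x}$ be the $t$th step of the walker held by $x$ at time $t-1$, using any fixed bijection at time zero. The $G_{t,x}$ are independent standard Gaussians. Put $R_t=\|G_t\|_\infty$. Both $Z_t$ and $S(Z_{t-1}+\sigma G_t)$ lie within $\sigma R_t$ of $Z_{t-1}$. For $t\ge2$ they are equal if at most one pair crosses during step $t$: at most one relation is then violated, and $S$ exchanges its two values.

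A crossing pair is within distance $2\sigma R_t$ at time $t-1$. For two distinct pairs, the two position differences at that time have joint density at most $C/(\sigma^2(t-1))$ and are independent of $R_t$. Given $R_t$, the probability of two or more crossings is thus at most $Cn^4R_t^2/(t-1)$. Since $S$ is $1$-Lipschitz, the errors add, and
\[
 \E\|X(G)-Z_T\|_\infty\le2\sigma\E R_1+\sum_{t=2}^T\frac{Cn^4\sigma\,\E R_t^3}{t-1}.
\]
Finally, $\E R_1\le n$ and $\E R_t^3\le2n$.
\end{proof}

\subsection{Enumerating the inputs}

\begin{proof}[Proof of Theorem~\ref{thm:ranks}]
Put $\eps'=c\eps/\sqrt{\log(n/\eps)}$. By Lemma~\ref{lem:sampler}, we can choose $T=(n/\eps)^{O(1)}$ so that $\|X(G)-Z\|_\infty\le\eps'$ with probability at least $1-\eps'$. Take $k$ from Theorem~\ref{thm:fool} with accuracy $\eps'$.

Let $p\ge nT$ be a prime. Evaluate a uniform polynomial of degree less than $k$ over $\mathbb F_p$ at $nT$ distinct points. The values $j_i\in\{0,\ldots,p-1\}$ are uniform and $k$-wise independent. With independent uniform $\omega_i\in(0,1)$, put
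\[
 Y_i=\Phi^{-1}\Bigl(\frac{j_i+\omega_i}p\Bigr),\qquad
 \widehat Y_i=\Phi^{-1}\Bigl(\frac{j_i+1/2}p\Bigr).
\]
Then $Y$ is a $k$-wise independent Gaussian, and $\E|Y_i-\widehat Y_i|\le Cp^{-1/2}$. Also $\|X(Y)-X(\widehat Y)\|_\infty\le\|Y-\widehat Y\|_1$. For a suitable $p=(n/\eps)^{O(1)}$, this distance is at most $\eps'$ with probability at least $1-\eps'$.

The algorithm lists $\widehat F=\Phi(X(\widehat Y))$, with $\Phi$ applied coordinatewise, for all $p^k$ polynomials. This takes time \eqref{eq:time}. Composing the three couplings puts any two prescribed coordinates of $X(\widehat Y)$ within $3\eps'$ of those of $Z$, with probability at least $1-3\eps'$. Since $Z$ is a rearrangement of $n$ standard Gaussians, $\|Z\|_\infty\le\sqrt{2\log(4n/\eps)}$ with probability at least $1-\eps/2$. The bound $0\le(\log\Phi)'(z)\le|z|+1$ now proves (a).

Let $Q$ and $\widehat Q$ be the quantile functions of $F(x)$ and $\widehat F(x)$. By (a),
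\begin{equation}\label{eq:quantile}
 e^{-\eps}Q(s-\eps)\le\widehat Q(s)\le e^\eps Q(s+\eps),
\end{equation}
where each inequality holds when its arguments lie in $(0,1)$. By \eqref{eq:lc}, $\E F(x)^2\le C(\E F(x))^2$. The Cauchy--Schwarz inequality then gives $\int_{1-2\eps}^1Q\le C\sqrt\eps\,\E F(x)$. Hence
\[
 (n+1)\int_0^{1-\eps}\widehat Q(s)\,ds=\bigl(1+O(\sqrt\eps)\bigr)h_P(x).
\]

If $x$ is minimal, the sections of the order polytope shrink as $F(x)$ increases. The density of $F(x)$ is therefore nonincreasing, and its value at zero is $\varrho=n\,e(P-x)/e(P)$. Together with log-concavity of the tail, this gives
\[
 1-\varrho t\le\PP(F(x)>t)\le e^{-\varrho t},
 \qquad\text{so}\qquad s\le\varrho\,Q(s)\le-\log(1-s).
\]
For small $\eps$, \eqref{eq:quantile} at $s=\sqrt\eps$ shows that $s/\widehat Q(s)=(1+O(\sqrt\eps))\varrho$. Replacing $\eps$ by $c\eps^2$ proves (b) and (c).
\end{proof}

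\section{The balanced-pair algorithm}\label{sec:pair}

\begin{theorem}\label{thm:pair}
Given $P$ and $\eps$, a deterministic algorithm finds distinct $x,y\in P$ with
\[
 \delta_P(x,y)\ge\min\{\delta(P),1/e\}-\eps
\]
in time \eqref{eq:time}.
\end{theorem}

\begin{corollary}\label{cor:third}
In every $n$-element poset that is not a chain, a $1/3$-balanced pair can be found deterministically in time $\exp((\log n)^{O(1)})$.
\end{corollary}

\begin{proof}
A poset is the ordinal sum of the components of its incomparability graph. If each component has at most three elements, compute the probabilities directly. Otherwise apply Theorem~\ref{thm:pair} with $\eps=10^{-8}$. In both cases Theorem~\ref{thm:third} gives the required bound.
\end{proof}

For the rest of this section, assume $\eps\le1/100$ and write $h=h_P$.

\subsection{Close pairs and the ideal inequality}

\begin{definition}[Close pair]
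Distinct elements $a,b$ are \emph{close} if $|h(a)-h(b)|\le\eps\,d_P(a,b)$.
\end{definition}

\begin{lemma}\label{lem:close}
If $a,b$ are close, then
\[
 \delta_P(a,b)\ge1/e-2\eps,\qquad
 \PP\bigl(|f(a)-f(b)|\le\eps\,d_P(a,b)\bigr)\le16\eps .
\]
\end{lemma}

\begin{proof}
Put $s=d_P(a,b)$ and $\xi=(n+1)(F(a)-F(b))$. The sign of $\xi$ is determined by $f$, so \eqref{eq:Ff} gives
\begin{equation}\label{eq:absdiff}
 \E\bigl[\,|\xi|\bigm|f\,\bigr]=|f(a)-f(b)| .
\end{equation}
Thus $\E|\xi|=s$ and $|\E\xi|\le\eps s$. By \eqref{eq:lc}, the density of $\xi$ is at most $2/s$, and each side of $\E\xi$ has probability at least $1/e$. This proves the first bound. By \eqref{eq:absdiff} and Markov's inequality, the second probability is at most $2\PP(|\xi|\le2\eps s)\le16\eps$.
\end{proof}

For a nonempty ideal $D$, let $\lambda_D(a)$ be the probability that a uniform linear extension of $D$ ends in $a$. It is zero unless $a\in\Max D$. The next lemma is the localized form \cite[(17)]{Aguilera} of Haqi's inequality \cite[Theorem~4.1]{Haqi}. We recall its short proof.

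\begin{lemma}[Localized ideal inequality]\label{lem:ideal}
Every nonempty ideal $D$ satisfies
\[
 \sum_{a\in\Max D}\lambda_D(a)\bigl(|D|+1-h(a)\bigr)
 \le\sum_{a\in\Max D}\min\bigl\{1,\tfrac12\lambda_D(a)\win(a)\bigr\}.
\]
\end{lemma}

\begin{proof}
Fishburn's inequality \cite{Fishburn} implies $\lambda_I(a)\le\lambda_H(a)$ for ideals $H\subseteq I$ and $a\in H$; see \cite[Lemma~4.4]{Haqi}. Comparing both $D$ and a nonempty ideal $I$ with $D\cap I$ gives $\sum_{a\in D\cap I}\max\{\lambda_D(a),\lambda_I(a)\}\le1$. Hence
\[
 \sum_{a\in D\cap I}\bigl(\lambda_D(a)+\lambda_I(a)\bigr)-1\le\sum_{a\in\Max D}\min\{\lambda_D(a),\lambda_I(a)\}.
\]
Let $I=I_k$ be the set of the first $k$ elements of $f$, take expectations, and sum over $1\le k\le n$. We have $\E\lambda_{I_k}(a)=\PP(f(a)=k)$, so the left side becomes
\[
 \sum_a\lambda_D(a)\bigl(n+1-h(a)\bigr)+|D|-n .
\]
For the same reason, each $a$ contributes at most one on the right. Its term vanishes unless $a\in\Max I_k$, which holds for $f^+(a)-f(a)$ values of $k$. By \eqref{eq:win}, it also contributes at most $\lambda_D(a)\win(a)/2$.
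\end{proof}

Put $B=\lceil20\eps^{-1}\log n\rceil+4$.

\begin{corollary}\label{cor:crowded}
If a nonempty ideal $D$ has $h(a)\le|D|-B$ for all $a\in D$, then $\Max D$ contains a close pair. If a proper ideal $D$ has $h(a)\ge|D|+1+B$ for all $a\notin D$, then $\Min(P\setminus D)$ contains a close pair.
\end{corollary}

\begin{proof}
The two statements are dual, so we prove the first. Put $t_a=|D|+1-h(a)\in[B,n]$ and $A=\{a\in\Max D:\win(a)\ge t_a\}$. Lemma~\ref{lem:ideal} gives
\[
 \sum_a\lambda_D(a)t_a\le|A|+\frac12\sum_a\lambda_D(a)t_a,
\]
so $|A|\ge B/2$. By the choice of $B$, some distinct $a,b\in A$ satisfy $t_a\le t_b\le(1+\eps/4)t_a$. By \eqref{eq:win},
\[
 |h(a)-h(b)|\le\eps\win(a)/4\le\eps\,d_P(a,b).\qedhere
\]
\end{proof}

\subsection{A concentrated initial segment}

List $P$ as $x_1,\ldots,x_n$ in nondecreasing order of expected rank. Each $J_k=\{x_i:i\le k\}$ is an ideal, and $J_k=\varnothing$ for $k\le0$. This list is used only in the analysis. Set
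\[
 K=\bigl\lceil C_2\,\eps^{-4}\log^4(n/\eps)\bigr\rceil
\]
for a large constant $C_2$.

\begin{proposition}\label{prop:segment}
There is $m\in\{0,\ldots,n\}$ with the following properties.
\begin{itemize}
\item[(a)] With probability at least $1-\eps$, we have $f(x_i)\le i+K$ for all $i\le m$.
\item[(b)] If $m<n$, there is a close pair $a,b$ with $a\in\Min(P\setminus J_m)$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $m$ maximal such that $J_m$ contains no close pair and $h(x_i)\le i+B$ for all $i\le m$. If $m<n$, then either $x_{m+1}$ belongs to a close pair or $h(x_{m+1})>m+1+B$. In the first case (b) holds with $a=x_{m+1}$. In the second it follows from Corollary~\ref{cor:crowded}.

We turn to (a). Corollary~\ref{cor:crowded}, applied to $J_i$, gives $h(x_i)>i-B$ for $i\le m$. Since consecutive elements of $J_m$ are not close,
\[
 d_P(x_i,x_{i+1})\le B_1:=(2B+1)/\eps\qquad(i<m).
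\]
If $m\ge2$, then \eqref{eq:win} shows that every element of $J_m$ has window at most $4B_1$. By \eqref{eq:antichain}, every antichain in $J_m$ has at most $4B_1$ elements; this is trivial if $m\le1$. Moreover, \eqref{eq:lc}, \eqref{eq:absdiff}, and Jensen's inequality show that, with probability at least $1-1/n$,
\begin{equation}\label{eq:steps}
 |f(x_{i+1})-f(x_i)|\le B_2:=CB_1\log n\qquad(i<m).
\end{equation}

Assume \eqref{eq:steps}, and let $j\le i\le m$. Consider the successive record minima of $f(x_j),\ldots,f(x_i)$. The elements attaining them form an antichain, because $f$ and the list $x_1,\ldots,x_n$ order them oppositely. Each record is at most $B_2$ below the previous one. Hence $f(x_j)-f(x_i)\le4B_1B_2$. Since $\max_{j\le i}f(x_j)\ge i$, we obtain $f(x_i)\ge i-4B_1B_2$.

The variable $\xi=f(x_i)-i$ therefore has $\E\max\{-\xi,0\}\le4B_1B_2+1$. As $\E\xi\le B$, it follows that $\E|\xi|\le B_3:=B+8B_1B_2+2$. For $t=\lceil4B_3\rceil$, Markov's inequality gives $\PP(\xi\ge-t)\ge3/4$ and $\PP(\xi\ge t)\le1/4$. The tail of $\xi$ is log-concave, so $\PP(\xi\ge2tj)\le3^{-j}$ for every integer $j\ge1$. Since $B_3=O(\eps^{-4}\log^3n)$, a union bound over $i$ proves (a).
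\end{proof}

Call $f$ \emph{typical} if it satisfies the inequalities in (a). For a typical $f$, the set $I_k$ of its first $k$ elements satisfies
\begin{equation}\label{eq:core}
 J_{k-K}\subseteq I_k\qquad(k\le m).
\end{equation}

Given the first $m$ elements of $f$ in order, the rest of $f$ is a uniform extension of $P\setminus I_m$. Realize it as the order of a uniform point $F'$ in the order polytope of $P\setminus I_m$. Put $\gamma=\eps^2/(4K)$.

\begin{lemma}[Separation]\label{lem:separation}
Suppose $m<n$, and let $a,b$ be as in Proposition~\ref{prop:segment}(b). Then
\[
 \PP\bigl(a,b\notin I_m\text{ and }|\log F'(a)-\log F'(b)|<\gamma\bigr)\le21\eps .
\]
\end{lemma}

\begin{proof}
Put $s=d_P(a,b)\ge1$. By Proposition~\ref{prop:segment}, \eqref{eq:win}, and Lemma~\ref{lem:close}, with probability at least $1-18\eps$ the extension $f$ is typical and
\[
 f(a)-f^-(a)\le2s/\eps,\qquad|f(a)-f(b)|\ge\eps s .
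\]
Fix such an $f$ with $a,b\notin I_m$. All predecessors of $a$ lie in $J_m$, so $f^-(a)\le m+K$. If $r<r'$ are the ranks of the two elements within $P\setminus I_m$, then
\[
 \frac{r'-r}r\ge\frac{\eps s}{K+2s/\eps}\ge\frac\eps{3K}.
\]
The logarithm of the ratio of the corresponding uniform order statistics is distributed as $\xi=\sum_{j=r}^{r'-1}E_j/j$, with independent standard exponentials $E_j$. Its mean satisfies $\mu\ge\log(r'/r)\ge\eps/(4K)$. Therefore
\[
 \PP(\xi<\gamma)\le e\,\E e^{-\xi/(\eps\mu)}
 =e\prod_{j=r}^{r'-1}\Bigl(1+\frac1{j\eps\mu}\Bigr)^{-1}\le\frac e{1+1/\eps}\le3\eps .\qedhere
\]
\end{proof}

\subsection{The sweep}

For a subposet $Q$ with at least two elements, apply Theorem~\ref{thm:ranks}(a) with accuracy $\gamma/5$, and put
\[
 \widehat p_Q(x,y)=\PP\bigl(\log\widehat F(y)-\log\widehat F(x)>\gamma/2\bigr).
\]
If $F_Q$ is uniform in the order polytope of $Q$, then
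\begin{equation}\label{eq:oracle}
 \PP\bigl(\log F_Q(y)-\log F_Q(x)\ge\gamma\bigr)-\eps
 \le\widehat p_Q(x,y)\le\PP\bigl(F_Q(x)<F_Q(y)\bigr)+\eps .
\end{equation}

The algorithm constructs families $\mathcal I_k$ of ideals of size $k$, beginning with $\mathcal I_0=\{\varnothing\}$. Call a linear extension of $I\in\mathcal I_k$ \emph{admissible} if its first $j$ elements form a member of $\mathcal I_j$ for every $j\le k$. Let $N(I)$ count these extensions. For $k=0,1,\ldots,n$, the algorithm does the following.

\begin{enumerate}
\item Compute $N(I)$ for every $I\in\mathcal I_k$. Compute weights $w(I)$ which, up to a common factor, are within a factor $e^{\pm\eps}$ of $e(P\setminus I)$. Let $\widehat\nu_k$ be the law of the ordered prefix obtained by choosing $I$ with probability proportional to $N(I)w(I)$, and then a uniform admissible extension of $I$.

\item For each ordered pair of distinct elements $x,y$, give a prefix with underlying set $I$ a score. If $x,y\notin I$, the score is $\widehat p_{P\setminus I}(x,y)$. Otherwise the prefix decides whether $x\prec y$, and the score is the indicator of that event. Compute the mean score $\widehat p_k(x,y)$ under $\widehat\nu_k$.

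\item Find a pair maximizing $\min\{\widehat p_k(x,y),\widehat p_k(y,x)\}$. If this maximum is at least $1/e-30\eps$, or if $k=n$, output the pair and stop.

\item Let $A_k$ be the set of elements that lie in the prefix with $\widehat\nu_k$-probability at least $1/2$. Let $\mathcal I_{k+1}$ consist of all ideals $I$ of size $k+1$ with $|I\mathbin\triangle A_k|\le5K$.
\end{enumerate}

\begin{lemma}\label{lem:time}
Each iteration can be carried out in time \eqref{eq:time}.
\end{lemma}

\begin{proof}
Each family has at most $(n+1)^{5K}$ members. Recursion on the last element computes $N(I)$. The same recursion counts the admissible extensions of $I$ in which $x$ precedes $y$, for all $x,y\in I$.

For the weights, fix $I'\in\mathcal I_k$ and write
\[
 \frac{e(P\setminus I)}{e(P\setminus I')}
 =\frac{e(P\setminus(I\cup I'))}{e(P\setminus I')}\bigg/\frac{e(P\setminus(I\cup I'))}{e(P\setminus I)} .
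\]
Deleting minimal elements one at a time expresses each fraction on the right as a product of first-place probabilities. There are $|I\mathbin\triangle I'|\le10K$ factors in total. Theorem~\ref{thm:ranks}(c), with accuracy $\eps/(20K)$, gives the required weights. Since $K$ and $1/\gamma$ are $(\eps^{-1}\log n)^{O(1)}$, both the number of calls to Theorem~\ref{thm:ranks} and the cost of each are bounded by \eqref{eq:time}.
\end{proof}

Let $\nu_k$ be the law of the ordered prefix of length $k$ of a uniform extension.

\begin{lemma}\label{lem:invariant}
If the algorithm reaches an iteration $k\le m$, then the length-$k$ prefix of every typical extension is admissible, and $\widehat\nu_k$ is within total variation distance $3\eps$ of $\nu_k$.
\end{lemma}

\begin{proof}
The first assertion implies the second. Indeed, with exact weights, $\widehat\nu_k$ would be $\nu_k$ conditioned on admissibility, an event of probability at least $1-\eps$. The errors in the weights add at most $2\eps$.

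The first assertion is trivial for $k=0$. Suppose that it holds for some $k<m$. By \eqref{eq:core}, each element of $J_{k-K}$ lies in the prefix with $\widehat\nu_k$-probability at least $1-4\eps$. Thus $J_{k-K}\subseteq A_k$. Conversely, every $x\in A_k$ satisfies
\[
 \PP(x\in I_k\text{ and $f$ is typical})\ge1/2-4\eps\ge1/3 .
\]
A typical $I_k$ has at most $K$ elements outside $J_{k-K}$, so $|A_k\setminus J_{k-K}|\le3K$. A typical $I_{k+1}$ consists of $J_{k-K}$ and at most $K+1$ further elements. Hence $|I_{k+1}\mathbin\triangle A_k|\le5K$, and $I_{k+1}\in\mathcal I_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
We first show that the algorithm stops at some $k\le m$. This is clear if $m=n$. Otherwise suppose that it reaches iteration $m$, and let $a,b$ be the pair from Proposition~\ref{prop:segment}(b). Lemma~\ref{lem:separation}, the lower bound in \eqref{eq:oracle}, and Lemmas~\ref{lem:invariant} and~\ref{lem:close} give
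\[
 \widehat p_m(a,b)\ge\PP(a\prec b)-21\eps-\eps-3\eps\ge1/e-27\eps .
\]
The same bound holds for $\widehat p_m(b,a)$, so the algorithm stops.

Lemma~\ref{lem:invariant} therefore applies at the final iteration $k$. With the upper bound in \eqref{eq:oracle}, it gives $\widehat p_k(x,y)\le\PP(x\prec y)+4\eps$ for every ordered pair. If the threshold in step 3 is met, the output thus has $\delta_P(x,y)\ge1/e-34\eps$. Otherwise $k=n$, every $\widehat p_n(x,y)$ is within $3\eps$ of $\PP(x\prec y)$, and the output has $\delta_P(x,y)\ge\delta(P)-6\eps$. Rescaling $\eps$ and applying Lemma~\ref{lem:time} completes the proof.
\end{proof}

\appendix
\section{Approximation by a square}\label{app:square}

To prove Proposition~\ref{prop:square}, we show that the square root of a smoothed positive function has a small Hermite tail. We then pass from $L^2$ to $L^4$, so that the approximating polynomial can be squared. Throughout, $L\ge10$ is an integer and
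\[
 d=\lceil2e^{10}L^4/\eta\rceil .
\]

\subsection{The Hermite tail of the square root}

\begin{lemma}\label{lem:root}
If $e^{-L}\le\psi\le1$ and $u=\sqrt{U_\rho\psi}$, then $\|u-\Pi_du\|_2\le e^{-4L}$.
\end{lemma}

\begin{proof}
Put $g=U_\rho\psi$. Fix $y$, and let $\psi^y(z)=\psi(\rho y+\sqrt\eta\,z)$, which has mean $g(y)$. By Gaussian hypercontractivity, a polynomial of degree $j$ has $L^L$ norm at most $L^{j/2}$ times its $L^2$ norm \cite{OD}. H\"older's inequality therefore gives
\[
 \|\psi^y_{=j}\|_2\le L^{j/2}\|\psi^y\|_{L/(L-1)}\le L^{j/2}g(y)^{1-1/L}\le eL^{j/2}g(y).
\]
Write $|\cdot|$ for the Hilbert--Schmidt norm of a tensor. Differentiating the Gaussian kernel gives
\[
 |\nabla^jg(y)|=(\rho/\sqrt\eta)^j\sqrt{j!}\,\|\psi^y_{=j}\|_2\le(eL/\sqrt\eta)^jg(y)
 \qquad(1\le j\le L).
\]

By the chain rule, $\nabla^Lu$ is a sum over set partitions of $\{1,\ldots,L\}$. A partition with block sizes $j_1,\ldots,j_b$ contributes $u\bigotimes_i(\nabla^{j_i}g/g)$, with its indices permuted and with a coefficient of absolute value at most $b!$. The sum of these factorials counts ordered set partitions and is at most $L^L$. Hence $|\nabla^Lu|\le(eL^2/\sqrt\eta)^L$ everywhere. Finally,
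\[
 \E|\nabla^Lu(G)|^2=\sum_jj(j-1)\cdots(j-L+1)\|u_{=j}\|_2^2\ge(d/2)^L\|u-\Pi_du\|_2^2 .
\]
Thus $\|u-\Pi_du\|_2^2\le(2e^2L^4/(\eta d))^L\le e^{-8L}$.
\end{proof}

\subsection{Polynomial approximation in the fourth norm}

\begin{lemma}\label{lem:lens}
Let $v$ be real-valued with $|v|\le1$, let $0<\tau<1$, and put $w_0=2\tau/(1+\tau^2)$. For every integer $j\ge0$, some real polynomial $q$ of degree at most $j$ satisfies
\[
 \|U_\tau v-q\|_4\le\frac{w_0^{j+1}}{1-w_0}.
\]
\end{lemma}

\begin{proof}
For complex $|z|\le1$, define $U_zv=\sum_iz^iv_{=i}$. The operator $U_z$ is a contraction on $L^2$ for all such $z$, and on $L^\infty$ for real $z$. The map $z\mapsto\log\frac{1+z}{1-z}$ sends the upper half-disc onto a strip of height $\pi/2$, with the real diameter going to its lower edge. Stein's interpolation theorem \cite{Stein} shows that, at height $t$, the operator $U_z$ is a contraction on $L^{\pi/t}$. The lower half-disc is symmetric. Hence $\|U_zv\|_4\le1$ throughout
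\[
 \Omega=\Bigl\{z:\Bigl|\arg\frac{1+z}{1-z}\Bigr|<\frac\pi4\Bigr\}.
\]

The function $w=2z/(1+z^2)$ satisfies $\frac{1+w}{1-w}=\bigl(\frac{1+z}{1-z}\bigr)^2$, so it maps $\Omega$ conformally onto the unit disc. Let $z(w)$ be its inverse, and expand $U_{z(w)}v=\sum_iq_iw^i$. Cauchy's formula gives $\|q_i\|_4\le1$. Since $z(0)=0$ and $z(w)$ has real coefficients, each $q_i$ is a real polynomial of degree at most $i$. Take $q=\sum_{i\le j}q_iw_0^i$.
\end{proof}

\subsection{Proof of the proposition}

\begin{proof}[Proof of Proposition~\ref{prop:square}]
First suppose that $0\le\varphi\le1$. Put
\[
 \psi=(1-e^{-L})\varphi+e^{-L},\qquad u=\sqrt{U_\rho\psi},\qquad
 \tau=1-e^{-4}/d,\qquad u_0=(\mathrm{Id}-U_\tau)^Lu .
\]
For $j\le d$ we have $1-\tau^j\le e^{-4}$, so Lemma~\ref{lem:root} gives $\|u_0\|_2\le2e^{-4L}$. Also $\|u_0\|_\infty\le2^L$. Therefore
\[
 \|u_0\|_4\le\bigl(\|u_0\|_2\|u_0\|_\infty\bigr)^{1/2}\le e^{-L}.
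\]

Expanding $(\mathrm{Id}-U_\tau)^L$ shows that $u-u_0=U_\tau v$ with $|v|\le2^L$. In Lemma~\ref{lem:lens} we have $1-w_0\ge(1-\tau)^2/2$. That lemma thus supplies a polynomial $q$ of degree $O(d^2(L+\log d))$ with $\|u-q\|_4\le2e^{-L}$. Consequently,
\[
 \|U_\rho\varphi-q^2\|_2\le e^{-L}+\|u-q\|_4\|u+q\|_4\le7e^{-L}.
\]
For $\Delta\ge2\deg q$, the projection $\Pi_\Delta$ fixes $q^2$, and hence $\|\Pi_\Delta U_\rho\varphi-q^2\|_2\le7e^{-L}$.

For general $\varphi\ge0$, normalize $\|\varphi\|_4=1$ and put $\varphi_0=\min\{\varphi,e^{L/2}\}$. Then $\|\varphi-\varphi_0\|_2\le e^{-L/2}$. Applying the bounded case to $e^{-L/2}\varphi_0$ and rescaling gives
\[
 \Pi_\Delta U_\rho\varphi=q^2+r,\qquad\deg r\le\Delta,\qquad\|r\|_2\le8e^{-L/2}.
\]
Taking $L=\max\{10,\lceil2\log(8/\zeta)\rceil\}$ completes the proof.
\end{proof}

\end{document}
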